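\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{lmodern,indentfirst}

\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\GK}{\mathrm{GKdim}}
\newcommand{\pp}{p^{\perp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
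\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notaz}{Notation}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\LARGE\bf The free wreath product of the Fibonacci category by $S_2$: a non-noetherian Hopf algebra of cubic growth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $B$ be a finite dimensional commutative C*-algebra. We extend the free wreath product of Fima and Pittau from the trivial $B$-bimodules to arbitrary ones, and we study the compact quantum group $\G$ obtained in this way from the Fibonacci category and the group $S_2$. We first determine its Hopf $*$-algebra, which is generated by a proper isometry and a partial unitary, and then its fusion rules. It follows that a finitely generated Hopf algebra of finite Gelfand--Kirillov dimension need not be noetherian, which answers a question of Brown and Gilmartin. Finally, we show that $\G$ is the only compact quantum group with these fusion rules. As $\G$ is not of Kac type, the anti-deformation problem has a negative answer, even for coamenable quantum groups with commutative fusion rules.
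\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The motivating example for the compact quantum groups of Woronowicz \cite{wor87b,wor98} was the deformation $SU_\mu(2)$ of a classical Lie group \cite{wor87a}. It keeps two features of its classical limit. Its Hopf algebra is noetherian and has polynomial growth, and its representations obey the fusion rules of $SU(2)$, although its Haar state is not a trace. Each of these features has led to a general question.

The first question is ring theoretic. By Gromov's theorem \cite{gro81}, a finitely generated group of polynomial growth is virtually nilpotent, so its group algebra is noetherian. Brown and Gilmartin \cite{bg14} asked whether this remains true for Hopf algebras:
\begin{center}
\emph{Is every finitely generated Hopf algebra of finite Gelfand--Kirillov dimension noetherian?}
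\end{center}
Besides group algebras and commutative algebras, positive answers over an algebraically closed field of characteristic zero were obtained by Zhuang \cite{zhu13} for connected Hopf algebras, and by Goodearl and Zhang \cite{gz17} for domains of dimension two whose trivial module has a non-trivial self-extension. We refer to \cite{and23} for a survey.

The second question concerns fusion rules. The free unitary quantum groups and the quantum automorphism groups are far from classical groups, but Banica's computations (see \cite{ban97,ban99a,ban99b}) show that their fusion rules are already realized by quantum groups of Kac type, that is, with a tracial Haar state. The anti-deformation problem, which goes back to his survey \cite{ban99b}, asks whether this always happens. One usually requires the dimensions of the representations to be preserved as well. We consider the weakest form, for which a counterexample says the most:
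\begin{center}
\emph{Does every compact quantum group have the fusion rules of a quantum group of Kac type?}
\end{center}
To our knowledge, both questions have remained open.

Free wreath products by $S_n^+$ were introduced by Bichon \cite{bic04}, and their representation theory was described, in the Kac case, by Lemeux and Tarrago \cite{lt16}. Fima and Pittau \cite{fp16} then gave a definition which uses only the intertwiners of the first factor. To each representation space $K$ they attach the space $B\ot K$, where $B$ is the algebra on which the second factor acts, and they turn each intertwiner $S$ into a new one by combining it with the multiplication of $B$. Tarrago and Wahl \cite{tw18} related the construction to free products of planar algebras, and Fima and Troupel \cite{ft25} extended it to general actions. In all these works the first factor is a quantum group.

In this paper, we answer both questions in the negative with a single example. The starting point is that the definition of \cite{fp16} only needs $B\ot K$ to be a $B$-bimodule. By a construction of Hayashi \cite{hay99} (see \cite{dy15} for bigraded Hilbert spaces in the unitary setting), every fusion category consists of bimodules over some $\C^n$, even when it is not the representation category of a quantum group. Such a category can therefore serve as the first factor of a free wreath product. We take the Fibonacci category, generated by an object $\tau$ with $\tau\ot\tau=1\oplus\tau$, and we let $S_2^+=S_2$ exchange its two simple objects. The result is a compact matrix quantum group $\G=\Fib\wr_*S_2$ of size $3$.

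Section $1$ collects the preliminaries, and section $2$ contains the definition of the free wreath product for bimodules. In section $3$ we compute the Hopf $*$-algebra of $\G$. As a $*$-algebra, it is given by Woronowicz's relations for $SU_\mu(2)$ at the degenerate value $\mu=0$. This algebra is well known \cite{wor87a,hs02}, and what is new is the comultiplication.

In section $4$ we find the irreducible representations, which have dimensions $1,1,3,4,5,\dots$, and the fusion rules, which are commutative. The same rules occur in subfactor theory, for the free composition in the sense of Bisch and Jones \cite{bj97} of the $A_3$ and $A_4$ subfactors (see \cite{liu15,imp16}). We do not use those works, and we are not aware of an earlier realization of these rules by a quantum group.

In section $5$ we answer the first question (Theorem \ref{thmnoeth}). The Hopf algebra of $\G$ is finitely generated, cosemisimple and of Gelfand--Kirillov dimension $3$, and it is neither left nor right noetherian. The same formulas give a counterexample over every algebraically closed field. We also show that $\G$ is coamenable and not of Kac type.

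In the last section we answer the second question, in a strong form: any compact quantum group with the fusion rules of $\G$ is isomorphic to $\G$ (Theorem \ref{thmrigid}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first list the facts on compact quantum groups that will be needed; proofs can be found in \cite{wor87b,wor98,nt13}. We then describe the algebra which underlies our example.

\begin{notaz}
Let $A$ be a unital C*-algebra and $H,K$ finite dimensional Hilbert spaces. For $t\in\LL(H)\ot A$ and $t'\in\LL(K)\ot A$, we put
$$\Hom(t,t')=\{S\in\LL(H,K)\,:\,(S\ot1)t=t'(S\ot 1)\}.$$
The coefficients of $t$ in an orthonormal basis are written $t_{kl}$, and $t\ot t'$ is the matrix with coefficients $t_{kl}t'_{k'l'}$. Intertwiners between unitaries are stable under compositions, tensor products and adjoints.
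\end{notaz}

\begin{deff}\label{defcqg}
A compact quantum group $\K$ is given by a unital C*-algebra $C(\K)$ and a unital $*$-homomorphism $\Delta:C(\K)\to C(\K)\ot C(\K)$ with the following property: $C(\K)$ is generated by the coefficients of a family of unitary matrices $t$ such that $\Delta(t_{kl})=\sum_n t_{kn}\ot t_{nl}$ and the matrix $(t_{kl}^*)_{kl}$ is invertible.
\end{deff}

The $*$-algebra $\Pol(\K)$ generated by these coefficients is a Hopf $*$-algebra, with counit $\varepsilon(t_{kl})=\delta_{kl}$ and antipode $t_{kl}\mapsto t_{lk}^*$. Every irreducible representation is contained in a tensor product of members of the generating family and of their conjugates. The coefficients of the irreducible representations form a basis of $\Pol(\K)$, which is thus cosemisimple, and the Haar state $h$ vanishes on those of the non-trivial ones.

Two compact quantum groups are \emph{isomorphic} if their Hopf $*$-algebras are. They have \emph{the same fusion rules} if there is a bijection between their classes of irreducible representations which preserves the multiplicities in tensor products. No condition is imposed on the dimensions.

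Each representation $t$ on a space $H$ comes with a positive invertible operator $Q_t\in\LL(H)$. We have $Q_{t\ot t'}=Q_t\ot Q_{t'}$, and $SQ_t=Q_{t'}S$ for $S\in\Hom(t,t')$. Moreover,
\begin{equation}\label{eqinv}
(\Tr(Q_t\,\cdot\,)\ot\id)\big(t(X\ot1)t^*\big)=\Tr(Q_tX)1\qquad\text{for all }X\in\LL(H).
\end{equation}
The quantum dimension $\dim_q(t)=\Tr(Q_t)=\Tr(Q_t^{-1})$ is additive and multiplicative. It is at least $\dim(H)$, and it equals $1$ when $\dim(H)=1$. The quantum group is of \emph{Kac type} if $h$ is a trace.

Let $A$ be an algebra over a field, generated by a finite dimensional subspace $V$ containing $1$. Its \emph{Gelfand--Kirillov dimension} is $\GK(A)=\limsup_N\log(\dim V^N)/\log N$, which does not depend on $V$.

\begin{deff}\label{defA}
For a non-zero commutative ring $\Bbbk$, let $\A_\Bbbk$ be the unital $\Bbbk$-algebra with four generators $s,s^*,w,w^*$ and relations
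\begin{equation}\label{eqA}
s^*s=1,\qquad ww^*=w^*w=1-ss^*,\qquad s^*w=s^*w^*=ws=w^*s=0.
\end{equation}
We write $\A=\A_\C$, with the involution suggested by the notation, and $C^*(\A)$ for its enveloping C*-algebra.
\end{deff}

Put $p=1-ss^*$ and $\pp=ss^*$. Then $w$ and $w^*$ are mutually inverse elements of $p\A_\Bbbk p$. For $j\in\Z$, let $w_j$ be the $j$-th power of $w$ in this corner, so that $w_0=p$. Let $s_j=s^j$ if $j\geq0$ and $s_j=(s^*)^{-j}$ if $j<0$. Finally, let $E_{m,j,n}=s^mw_j(s^*)^n$ for $m,n\in\N=\{0,1,2,\dots\}$.

\begin{lemma}\label{lembasis}
The elements $s_j$ and $E_{m,j,n}$ form a basis of $\A_\Bbbk$. If $\Bbbk$ is a field, then $\GK(\A_\Bbbk)=3$. The canonical map $\A\to C^*(\A)$ is injective.
\end{lemma}

\begin{proof}
Let $V$ be the span of $1,s,s^*,w,w^*$, and let $W_N$ be the span of the $s_j$ with $|j|\leq N$ and of the $E_{m,j,n}$ with $m+|j|+n\leq N$. The relations \eqref{eqA} give
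$$ww_j=w_{j+1},\quad w^*w_j=w_{j-1},\quad s^*w_j=0,\quad s(s^*)^{n+1}=(s^*)^n-E_{0,0,n}.$$
It follows that $VW_N\subset W_{N+1}$. Hence $V^N\subset W_N\subset V^{N+2}$, and the given elements span $\A_\Bbbk$.

The algebra acts on the free module with basis $(\epsilon_{i,j})_{i\in\N,\,j\in\Z}$ by
$$s\epsilon_{i,j}=\epsilon_{i+1,j},\quad s^*\epsilon_{i,j}=\epsilon_{i-1,j},\quad w\epsilon_{i,j}=\delta_{i0}\epsilon_{0,j+1},\quad w^*\epsilon_{i,j}=\delta_{i0}\epsilon_{0,j-1},$$
where $\epsilon_{-1,j}=0$. We have $E_{m,j,n}\epsilon_{i,0}=\delta_{in}\epsilon_{m,j}$. Suppose that a linear combination of the $s_j$ and $E_{m,j,n}$ acts as zero. Evaluating it on $\epsilon_{i,0}$ with $i$ large shows that the coefficients of the $s_j$ vanish. Evaluating it on each $\epsilon_{n,0}$ then shows that the other coefficients vanish. So we have a basis, and the action is faithful.

Over a field, $\dim W_N$ is therefore equivalent to $N^3/3$, which gives the second assertion. For $\Bbbk=\C$, the action extends to a faithful $*$-representation on $\ell^2(\N\times\Z)$, which gives the third.
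\end{proof}

We will also use a second presentation. The elements $p$, $w$, $x=\pp s^*$ and $y=ps^*$ of $\A$ satisfy
\begin{equation}\label{eqxyw}
\begin{gathered}
x=\pp x\pp,\qquad y=py\pp,\qquad w=pwp,\\
xx^*=\pp,\quad yy^*=p,\quad xy^*=0,\quad x^*x+y^*y=\pp,\quad ww^*=w^*w=p.
\end{gathered}
\end{equation}
Conversely, suppose that a projection $p$ and elements $x,y,w$ of a $*$-algebra satisfy \eqref{eqxyw}, with $\pp=1-p$. Then $s=x^*+y^*$ and $w$ satisfy \eqref{eqA}, and we recover $p=1-ss^*$, $x=\pp s^*$ and $y=ps^*$. So \eqref{eqxyw} is a presentation of $\A$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definition of the free wreath product $\dd\wr_*S_I^+$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we rewrite the definition of \cite{fp16} so that it applies to arbitrary bimodules.

Fix a finite set $I$. Let $B=\C^I$, with the scalar product for which the minimal projections $\delta_i$ are orthonormal, and let $\eta:\C\to B$ be the unit. By a \emph{bimodule} we mean a finite dimensional Hilbert space with an orthogonal decomposition $H=\bigoplus_{i,j\in I}H_{ij}$. A \emph{bimodule map} is a linear map which preserves the degree $(i,j)$. The space $B$ is a bimodule, with $\delta_i$ in degree $(i,i)$. For two bimodules we set
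$$H\ot_BK=\bigoplus_{i,j,k}H_{ij}\ot K_{jk}\subset H\ot K,$$
with $H_{ij}\ot K_{jk}$ in degree $(i,k)$, and we denote by $m_{H,K}:H\ot K\to H\ot_BK$ the orthogonal projection. We identify $B\ot_BH$ and $H\ot_BB$ with $H$. Then $m_{B,B}$ is the multiplication of $B$.

\begin{deff}
A \emph{bimodule datum} $\dd$ consists of a family of bimodules $(H_\alpha)_\alpha$, one of which is $H_{\mathbf 1}=B$, and of sets $\dd(\alpha,\beta;\gamma)$ of bimodule maps $H_\alpha\ot_BH_\beta\to H_\gamma$, such that for every $\alpha$:
\begin{itemize}
\item the identity of $H_\alpha$ belongs to $\dd(\mathbf 1,\alpha;\alpha)$ and to $\dd(\alpha,\mathbf 1;\alpha)$;
\item there are an index $\bar\alpha$ and a map $S\in\dd(\alpha,\bar\alpha;\mathbf 1)$ such that the vector $S^*(1_B)\in H_\alpha\ot H_{\bar\alpha}$ is non-degenerate, i.e.\ its matrix of coordinates is invertible.
\end{itemize}
\end{deff}

\begin{deff}\label{defwr}
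Let $C(\dd\wr_*S_I^+)$ be the universal unital C*-algebra generated by the coefficients of matrices $a(\alpha)$, acting on $H_\alpha$, subject to the following conditions:
\begin{itemize}
\item each $a(\alpha)$ is unitary;
\item $S\circ m_{H_\alpha,H_\beta}\in\Hom(a(\alpha)\ot a(\beta),a(\gamma))$ whenever $S\in\dd(\alpha,\beta;\gamma)$;
\item $\eta\in\Hom(1,a(\mathbf 1))$.
\end{itemize}
\end{deff}

\begin{prop}\label{propcqg}
There is a unique comultiplication for which the $a(\alpha)$ are representations, and it defines a compact quantum group $\dd\wr_*S_I^+$.
\end{prop}

\begin{proof}
The identity matrices satisfy the relations, so the algebra $A=C(\dd\wr_*S_I^+)$ is non-zero. For a matrix $t$ over $A$, let $t^\Delta$ be the matrix over $A\ot A$ with coefficients $\sum_nt_{kn}\ot t_{nl}$. It is unitary when $t$ is. We also have $(t\ot t')^\Delta=t^\Delta\ot t'^\Delta$ and $\Hom(t,t')\subset\Hom(t^\Delta,t'^\Delta)$. Hence the $a(\alpha)^\Delta$ satisfy the relations of Definition \ref{defwr}, and this defines $\Delta$.

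Let $F$ be the matrix of the non-degenerate vector $S^*(1_B)\in H_\alpha\ot H_{\bar\alpha}$. This vector is fixed by $a(\alpha)\ot a(\bar\alpha)$, which means that $a(\alpha)Fa(\bar\alpha)^{\mathsf T}=F$, where $\mathsf T$ is the transposition. Therefore $a(\alpha)^*=Fa(\bar\alpha)^{\mathsf T}F^{-1}$. After transposing, we see that the matrix $(a(\alpha)_{kl}^*)_{kl}=(F^{\mathsf T})^{-1}a(\bar\alpha)F^{\mathsf T}$ is invertible.
\end{proof}

\begin{example}
Let $\K$ be a compact quantum group whose irreducible representations act on spaces $K_\alpha$. Take $H_\alpha=B\ot K_\alpha$, with $\delta_i\ot K_\alpha$ in degree $(i,i)$, and take the maps $\id_B\ot S$ with $S\in\Hom(\alpha\ot\beta,\gamma)$. The second condition of Definition \ref{defwr} then involves $m_{B,B}\ot S$, up to the order of the tensor factors. This is the definition of $\K\wr_*S_I^+$ given in \cite{fp16}.
\end{example}

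%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The free wreath product $\Fib\wr_*S_2$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now introduce our example and compute its Hopf $*$-algebra.

\begin{notaz}
From now on $I=\{0,1\}$ and $q=(\sqrt5-1)/2$, so that $q^2+q=1$. Let $H$ be the bimodule with orthonormal basis
$$e_1\in H_{01},\qquad e_2\in H_{11},\qquad e_3\in H_{10}.$$
We write $(i_k,j_k)$ for the degree of $e_k$, and we put $\bar k=4-k$ and $e_{kl}=e_k\ot e_l$.
\end{notaz}

The space $H\ot_BH$ is spanned by $e_{13},e_{12},e_{23},e_{31},e_{22}$, and its orthogonal complement in $H\ot H$ by $e_{11},e_{21},e_{32},e_{33}$. Define bimodule maps $R:B\to H\ot_BH$ and $T:H\to H\ot_BH$ by
\begin{equation}\label{eqRT}
\begin{gathered}
R\delta_0=e_{13},\qquad R\delta_1=q\,e_{31}+q^{1/2}e_{22},\\
Te_1=e_{12},\qquad Te_2=q^{1/2}e_{31}-q\,e_{22},\qquad Te_3=e_{23}.
\end{gathered}
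\end{equation}
Since $q^2+q=1$, the map $(R,T):B\oplus H\to H\ot_BH$ is unitary. The vector
\begin{equation}\label{eqxi}
\xi=R(1_B)=e_{13}+q^{1/2}e_{22}+q\,e_{31}=\sum_kq^{(k-1)/2}e_{k\bar k}
\end{equation}
is non-degenerate. So the bimodules $B$ and $H$, together with $R^*$, $T^*$ and the identity maps, form a bimodule datum, which we call $\Fib$.

\begin{deff}
We put $\G=\Fib\wr_*S_2$, and we denote by $v$ and $u$ its basic representations on $B$ and on $H$.
\end{deff}

\begin{remark}
The set $I$ stands for the simple objects $1,\tau$ of the Fibonacci category, $H$ describes the tensor multiplication by $\tau$, and the constants in \eqref{eqRT} are the associativity constants of this category. The proofs below use only the formulas \eqref{eqRT}.
\end{remark}

\begin{lemma}\label{lemrel}
We have $v=\left(\begin{smallmatrix}\pp&p\\p&\pp\end{smallmatrix}\right)$ for a projection $p$, and $C(\G)$ is the universal C*-algebra generated by such a projection and by the coefficients of a unitary $3\times3$ matrix $u$ satisfying
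\begin{enumerate}
\item[(R1)] $u_{kl}=v_{i_ki_l}\,u_{kl}\,v_{j_kj_l}$ for all $k,l$;
\item[(R2)] $u_{kl}^*=q^{(l-k)/2}u_{\bar k\bar l}$ for all $k,l$;
\item[(R3)] $T\in\Hom(u,u\ot u)$.
\end{enumerate}
For a unitary $u$, relation {\rm (R2)} holds if and only if $\xi$ is fixed by $u\ot u$.
\end{lemma}

\begin{proof}
The relations involving $v$ alone say that its coefficients are projections whose sum along each row and each column is $1$ (see \cite{ban99a}). This gives the form of $v$. The condition $m_{B,H}\in\Hom(v\ot u,u)$ reads $v_{i_ki}u_{kl}=\delta_{i,i_l}u_{kl}$, and the condition on $m_{H,B}$ reads $u_{kl}v_{j_kj}=\delta_{j,j_l}u_{kl}$. Together they are equivalent to (R1).

The two remaining conditions are (R3) and $R\in\Hom(v,u\ot u)$. Since $\xi=R(1_B)$ and $R=(m_{B,H}\ot\id_H)(\id_B\ot\xi)$, the latter is equivalent to $\xi$ being fixed. As in the proof of Proposition \ref{propcqg}, $\xi$ is fixed if and only if $u^*=Fu^{\mathsf T}F^{-1}$, where $F_{kl}=\delta_{l\bar k}\,q^{(k-1)/2}$. This is (R2).
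\end{proof}

\begin{theorem}\label{thmalg}
There is an isomorphism $C(\G)\cong C^*(\A)$ which maps $\Pol(\G)$ onto $\A$, identifies the two projections called $p$, and under which
\begin{equation}\label{equ}
u=\begin{pmatrix}
x&q^{1/2}w^*y&q\,w^*\\
y&z&q^{1/2}y^*\\
w&y^*w&x^*
\end{pmatrix},\qquad\text{where }z=x^*x-q\,y^*y.
\end{equation}
\end{theorem}

\begin{proof}
Relation (R1) says that $u_{kl}$ is supported, on the left and on the right, by the two projections in position $(k,l)$ of the array
\begin{equation}\label{eqsupp}
\begin{pmatrix}
(\pp,\pp)&(p,\pp)&(p,p)\\
(p,\pp)&(\pp,\pp)&(\pp,p)\\
(p,p)&(\pp,p)&(\pp,\pp)
\end{pmatrix}.
\end{equation}

We first work in $C(\G)$ and set $x=u_{11}$, $y=u_{21}$, $w=u_{31}$. The first line of \eqref{eqxyw} is contained in \eqref{eqsupp}. Multiplying $(uu^*)_{11}=1$ and $(uu^*)_{12}=0$ on the left by $\pp$ gives $xx^*=\pp$ and $xy^*=0$. Multiplying $(uu^*)_{22}=(uu^*)_{33}=1$ on the left by $p$ gives $yy^*=ww^*=p$. The equation $(u^*u)_{11}=1$ splits into $x^*x+y^*y=\pp$ and $w^*w=p$. Hence \eqref{eqxyw} holds.

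Apply (R3) to $e_1$ and compare the coefficients of $e_{12}$, $e_{22}$ and $e_{31}$. We get
$$xu_{22}=x,\qquad yu_{22}=-qy,\qquad wu_{12}=q^{1/2}y.$$
Therefore $u_{22}=(x^*x+y^*y)u_{22}=z$ and $u_{12}=w^*wu_{12}=q^{1/2}w^*y$. The four other coefficients are determined by (R2), and we obtain \eqref{equ}. So there is a surjective $*$-homomorphism $C^*(\A)\to C(\G)$ which preserves $p,x,y,w$.

To construct its inverse, we define $u$ over $\A$ by \eqref{equ} and check the relations of Lemma \ref{lemrel}. Both (R1) and (R2) can be read off the matrix. For the rest we use the following consequences of \eqref{eqxyw}:
$$z=z^*,\qquad xz=x,\qquad yz=-qy,\qquad z^2=x^*x+q^2y^*y.$$

Let us check that $u$ is unitary. The diagonal coefficients
\begin{align*}
(uu^*)_{11}=(u^*u)_{33}&=\pp+qp+q^2p,\\
(uu^*)_{22}=(u^*u)_{22}&=p+z^2+qy^*y,\\
(uu^*)_{33}=(u^*u)_{11}&=p+y^*y+x^*x
\end{align*}
are equal to $1$. By (R1), $(uu^*)_{kl}=0$ if $j_k\neq j_l$, and $(u^*u)_{kl}=0$ if $i_k\neq i_l$. Up to adjoints, this leaves
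$$(uu^*)_{12}=xy^*+q^{1/2}w^*yz+q^{3/2}w^*y=0,\qquad (u^*u)_{23}=q^{3/2}y^*+q^{1/2}zy^*+w^*yx^*=0.$$

Let us check (R3). The row of $(u\ot u)T$ indexed by $e_{kl}$ is
$$\big(\,u_{k1}u_{l2},\quad q^{1/2}u_{k3}u_{l1}-q\,u_{k2}u_{l2},\quad u_{k2}u_{l3}\,\big).$$
If $j_k\neq i_l$, this row vanishes by (R1), and so does the same row of $Tu$. The five other rows are as follows.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
e_{13}&xy^*w=0&q^{3/2}(w^*w-w^*yy^*w)=0&q^{1/2}w^*yx^*=0\\
e_{12}&xz=x&q^{3/2}(w^*y-w^*yz)=q^{1/2}w^*y&q\,w^*yy^*=q\,w^*\\
e_{23}&yy^*w=w&q(y^*w-zy^*w)=y^*w&zx^*=x^*\\
e_{31}&q^{1/2}ww^*y=q^{1/2}y&q^{1/2}(x^*x-q\,y^*ww^*y)=q^{1/2}z&q\,y^*ww^*=q\,y^*\\
e_{22}&yz=-qy&q(y^*y-z^2)=-qz&q^{1/2}zy^*=-q^{3/2}y^*
\end{array}$$
They are, respectively, zero, the first row of $u$, the third row of $u$, and the second row of $u$ multiplied by $q^{1/2}$ and by $-q$. By \eqref{eqRT}, these are the rows of $Tu$.

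We thus have a $*$-homomorphism $C(\G)\to C^*(\A)$ which preserves $p,x,y,w$, so it is the required inverse. It maps $\Pol(\G)$ onto the image of $\A$, which is a copy of $\A$ by Lemma \ref{lembasis}.
\end{proof}

\begin{remark}
Explicitly, the comultiplication of $\A$ is given by $\Delta(p)=p\ot\pp+\pp\ot p$ and
\begin{align*}
\Delta(x)&=x\ot x+q^{1/2}w^*y\ot y+q\,w^*\ot w,\\
\Delta(y)&=y\ot x+z\ot y+q^{1/2}y^*\ot w,\\
\Delta(w)&=w\ot x+y^*w\ot y+x^*\ot w.
\end{align*}
The counit satisfies $\varepsilon(s)=1$ and $\varepsilon(w)=0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Irreducible representations and fusion rules}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we decompose the tensor powers of $u$. Put $g=1-2p$. The vectors $\delta_0\pm\delta_1$ show that $v\simeq1\oplus g$, so $g$ is a non-trivial one dimensional representation with $g\ot g=1$.

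Define $\lambda,\rho\in\LL(H)$ by $\lambda e_k=(-1)^{i_k}e_k$ and $\rho e_k=(-1)^{j_k}e_k$. Relation (R1) is equivalent to
\begin{equation}\label{eqlr}
\lambda\in\Hom(g\ot u,u),\qquad\rho\in\Hom(u\ot g,u).
\end{equation}
Since $u\ot u=(u\ot g)\ot(g\ot u)$, the operator $J=\rho\ot\lambda$ belongs to $\End(u\ot u)$. It is equal to $1$ on $H\ot_BH$ and to $-1$ on the span of $e_{11},e_{21},e_{32},e_{33}$.

For $n\geq1$, let $J_1,\dots,J_{n-1}\in\End(u^{\ot n})$ be the copies of $J$ acting on two consecutive factors. They are diagonal, so they commute. Let $H_n\subset H^{\ot n}$ be the subspace on which they are all equal to $-1$, and let $u_n$ be the corresponding subrepresentation. Thus $u_1=u$. The space $H_n$ has dimension $n+2$, with basis
\begin{equation}\label{eqHn}
e_1^{\ot n},\qquad e_3^{\ot n},\qquad e_3^{\ot k}\ot e_2\ot e_1^{\ot(n-1-k)}\quad(0\leq k\leq n-1).
\end{equation}

\begin{theorem}\label{thmfusion}
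The representations $1$, $g$ and $u_n$, $n\geq1$, form a complete list of pairwise non-equivalent irreducible representations of $\G$. The fusion rules are commutative and are determined by
\begin{equation}\label{eqfusion}
\begin{gathered}
g\ot g\simeq1,\qquad g\ot u_n\simeq u_n\simeq u_n\ot g,\qquad u_1\ot u_1\simeq1\oplus g\oplus u_1\oplus u_2,\\
u_1\ot u_n\simeq u_{n-1}\oplus u_n\oplus u_{n+1}\quad(n\geq2).
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
For $\zeta\in\C$ of modulus one, $s\mapsto\bar\zeta$, $w\mapsto0$ defines a character of $\A$, which sends $u$ to $\mathrm{diag}(\zeta,1,\bar\zeta)$. It sends $u_n$ to the diagonal matrix with entries $\zeta^n$, $\zeta^{-n}$, $\zeta^{n-1-2k}$ in the basis \eqref{eqHn}. The exponents are distinct, so every $X\in\End(u_n)$ is diagonal. The column of $u_n$ indexed by $e_1^{\ot n}$ has the entries $x^n$, $w^n$ and $w^kyx^{n-1-k}$. Each such entry $b$ is non-zero, because $bb^*$ is $p$ or $\pp$. Hence $X$ is scalar and $u_n$ is irreducible. The $u_n$ are distinguished by their dimensions.

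The diagonal operators $\lambda\ot\id$ and $\id\ot\rho$ preserve $H_n$, so \eqref{eqlr} gives $g\ot u_n\simeq u_n\simeq u_n\ot g$. Next we split $H\ot H_n$ according to the eigenvalues of $J_1$. The eigenspace for $-1$ is $H_{n+1}$. If $n=1$, the other eigenspace is $H\ot_BH$, on which the representation is equivalent to $v\oplus u$ through the unitary $(R,T)$.

Suppose that $n\geq2$. The eigenspace for $+1$ is the part of $(H\ot_BH)\ot H_{n-1}$ in which the right degree of the first factor differs from the left degree of the second. As $(R,T)$ preserves the degrees, it identifies this eigenspace with $K\oplus H_n$, where $K$ is the kernel of the surjective intertwiner $m_{B,H}\ot\id:B\ot H_{n-1}\to H_{n-1}$. Since $v\ot u_{n-1}\simeq u_{n-1}\oplus u_{n-1}$, the representation on $K$ is equivalent to $u_{n-1}$. This proves \eqref{eqfusion}.

The generating representations $v$ and $u$ are self-conjugate, so \eqref{eqfusion} shows that the list is complete. It also shows that the representation ring is generated by the commuting classes of $g$ and $u_1$.
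\end{proof}

\begin{remark}
Let $N=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ be the matrix of the dimensions of the $H_{ij}$, and let $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $\dim H_n$ is the sum of the entries of $N(\sigma N)^{n-1}$. The powers of $N$ grow exponentially, but $\sigma N$ is unipotent. This is why our free wreath product has polynomial growth.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebraic and analytic properties}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now draw the consequences of Theorem \ref{thmalg}, beginning with the answer to the question of Brown and Gilmartin.

\begin{theorem}\label{thmnoeth}
Let $\Bbbk$ be a field containing a root of $X^4+X^2-1$, for instance any algebraically closed field. Then $\A_\Bbbk$ admits a Hopf algebra structure, which is cosemisimple for $\Bbbk=\C$. This Hopf algebra is finitely generated, has Gelfand--Kirillov dimension $3$, and is neither left nor right noetherian.
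\end{theorem}

\begin{proof}
For $\Bbbk=\C$, the Hopf algebra is $\Pol(\G)$. For the general case, let $\Lambda=\Z[q^{1/2}]$. The number $q$ has a negative Galois conjugate, so it is not a square in $\mathbb Q(\sqrt5)$. Hence $\Lambda\cong\Z[X]/(X^4+X^2-1)$, and there is a ring homomorphism $\Lambda\to\Bbbk$. Note also that $q^{1/2}$ is invertible in $\Lambda$.

By Lemma \ref{lembasis}, $\A_\Lambda$ and its tensor powers over $\Lambda$ embed in $\A$ and its tensor powers. The subring $\A_\Lambda$ is stable under the involution and contains the coefficients of $u$. It is generated by them, because
$$s^*=u_{11}+u_{21},\qquad s=u_{33}+q^{-1/2}u_{23},\qquad w=u_{31},\qquad w^*=q^{-1}u_{13}.$$
Therefore the comultiplication, the counit and the antipode of $\A$ restrict to a Hopf algebra structure on $\A_\Lambda$ over $\Lambda$. It follows that $\A_\Bbbk=\Bbbk\ot_\Lambda\A_\Lambda$ is a Hopf algebra over $\Bbbk$.

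The algebra $\A_\Bbbk$ has four generators, and its dimension was computed in Lemma \ref{lembasis}. We conclude with Jacobson's observation on one-sided inverses \cite{jac50}. Since $s^*s=1$ and $ps=s^*p=0$, the elements $f_n=s^np(s^*)^n$ are pairwise orthogonal idempotents. They are non-zero by Lemma \ref{lembasis}. So the left ideals $\A_\Bbbk(f_0+\dots+f_n)$ form a strictly increasing sequence, and so do the right ideals $(f_0+\dots+f_n)\A_\Bbbk$.
\end{proof}

\begin{remark}
Tensoring with the group algebra of $\Z^{d-3}$ gives examples of every integer dimension $d\geq3$. All of them contain matrix units of every size, so they have zero divisors and satisfy no polynomial identity. We make no claim about the question restricted to domains or to PI algebras.
\end{remark}

The next result shows that finite generation and finite Gelfand--Kirillov dimension do not imply the Artin--Schelter Gorenstein property either. That property would require $\bigoplus_i\Ext^i_\A(\C,\A)$ to be one dimensional.

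\begin{prop}
The algebra $\A$ has global dimension $1$, and $\Ext^1_\A(\C,\A)$ is infinite dimensional.
\end{prop}

\begin{proof}
Let $b\in\A$, and let $\beta_j$ be its coordinate on $s_j$ in the basis of Lemma \ref{lembasis}. For $n$ large we have $bs^n=\sum_j\beta_js^{j+n}$. If $b=bs$, then $b=bs^n$ for all $n$, and this forces $b=0$. The same formula shows that any $b$ is congruent to a scalar modulo $\A(1-s)$. Hence
$$0\longrightarrow\A\xrightarrow{\ b\,\mapsto\, b(1-s)\ }\A\xrightarrow{\ \varepsilon\ }\C\longrightarrow0$$
is a free resolution of the trivial left module. The global dimension of a Hopf algebra is the projective dimension of its trivial module \cite{ll95}, so it is at most $1$.

The resolution also gives $\Ext^1_\A(\C,\A)=\A/(1-s)\A$. In the representation of Lemma \ref{lembasis}, let $\varphi_j(b)$ be the sum over $i$ of the coordinates of $b\epsilon_{0,0}$ on $\epsilon_{i,j}$. The linear forms $\varphi_j$ vanish on $(1-s)\A$ and satisfy $\varphi_j(w_{j'})=\delta_{jj'}$. So the quotient is infinite dimensional, and the global dimension is exactly $1$.
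\end{proof}

\begin{prop}\label{propanalytic}
The quantum group $\G$ is coamenable and is not of Kac type. The C*-algebra $C(\G)$ is isomorphic to $C(SU_\mu(2))$ for $0<|\mu|<1$.
\end{prop}

\begin{proof}
By Theorem \ref{thmfusion}, the coefficients of the representations $u^{\ot k}$, $k\leq n$, span a space of dimension at most $2+\sum_{k=1}^n(k+2)^2$. So the dual of $\G$ has polynomial growth, and it is therefore amenable \cite{bv09}. Since $h(g)=0$, we have $h(ss^*)=1/2$, whereas $h(s^*s)=1$. Thus $h$ is not a trace.

Finally, with $\alpha=s^*$ and $\gamma=w$, the relations \eqref{eqA} are those which define $C(SU_\mu(2))$ at $\mu=0$. By \cite[Appendix A2]{wor87a}, this C*-algebra does not depend on $\mu\in(-1,1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantum groups with the fusion rules of $\Fib\wr_*S_2$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

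In this last section we show that the bimodule $H$ and the maps \eqref{eqRT} can be recovered from the fusion rules alone.

\begin{theorem}\label{thmrigid}
Every compact quantum group with the same fusion rules as $\G$ is isomorphic to $\G$.
\end{theorem}

\begin{proof}
Let $\K$ be such a quantum group. During the proof, $1,g,u_n$ denote the irreducible representations of $\K$, labelled so that \eqref{eqfusion} holds, and $H$ is the space of $u=u_1$. Since $g\ot g\simeq1$, the representation $g$ is a self-adjoint unitary of $C(\K)$, different from $1$.

Choose unitaries $\lambda,\rho\in\LL(H)$ as in \eqref{eqlr}. Tensoring with $g$ shows that $\lambda\in\Hom(u,g\ot u)$ and $\rho\in\Hom(u,u\ot g)$ as well. So $\lambda^2$ and $\rho^2$ are scalar, and we may assume that $\lambda^2=\rho^2=1$. As before, $J=\rho\ot\lambda$ is an involution in $\End(u\ot u)$. We proceed in four steps.

\medskip

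$(1)$ \emph{The dimension of $u$.} We have $u(\lambda\ot1)u^*=\lambda\ot g$. By \eqref{eqinv}, $\Tr(Q_u\lambda)g=\Tr(Q_u\lambda)1$, so $\Tr(Q_u\lambda)=0$. It follows that
$$\Tr(Q_{u\ot u}J)=\Tr(Q_u\rho)\Tr(Q_u\lambda)=0.$$
The four summands of $u\ot u\simeq1\oplus g\oplus u\oplus u_2$ are pairwise non-equivalent, so $J$ acts on each of them by a sign. If $d=\dim_q(u)$, then $\dim_q(u_2)=d^2-d-2$, and we get
\begin{equation}\label{eqsigns}
d^2-d-2=\pm1\pm1\pm d.
\end{equation}
The classical dimension of $u_2$ is $(\dim H)^2-\dim H-2>0$, so $d\geq\dim H\geq3$. Hence $d^2-d-2>d$, and the three signs in \eqref{eqsigns} must be positive. This gives
$$d=1+\sqrt5,\qquad \dim H=3.$$
It also shows that $J$ has one sign on $1\oplus g\oplus u$ and the opposite sign on $u_2$. Replacing $\rho$ by $-\rho$ if necessary, we may assume that $\ker(J-1)$ is the space of $1\oplus g\oplus u$.

\medskip

$(2)$ \emph{The bimodule structure.} Both $\lambda\rho$ and $\rho\lambda$ lie in the one dimensional space $\Hom(g\ot u\ot g,u)$, so the involutions $\lambda$ and $\rho$ commute or anticommute. As $\dim H$ is odd, they commute. Let $H_{ij}$ be the subspace where $\lambda=(-1)^i$ and $\rho=(-1)^j$, and put $N=(\dim H_{ij})_{ij}$. Then $\ker(J-1)=H\ot_BH$, and the matrix of dimensions of this bimodule is $N^2$.

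Let $\xi\in H\ot_BH$ be a non-zero fixed vector. It is non-degenerate because $u$ is irreducible. Each of the vectors $(\lambda\ot\id)\xi$ and $(\id\ot\rho)\xi$ spans the copy of $g$ in $u\ot u$. So $(\lambda\ot\rho)\xi=(-1)^\nu\xi$ for some $\nu\in\{0,1\}$, which means that
$$\xi\in\bigoplus_{i,j}H_{ij}\ot H_{j,i+\nu},$$
the indices being taken modulo $2$. By non-degeneracy, $N_{ij}=N_{j,i+\nu}$. If $\nu=1$, the four entries of $N$ are equal, which is impossible since their sum is $3$. Thus $\nu=0$, the matrix $N$ is symmetric, and $\xi=\xi_0+\xi_1$ with $\xi_i$ of degree $(i,i)$. Moreover $\|\xi_0\|=\|\xi_1\|$, because $\xi$ is orthogonal to $(\lambda\ot\id)\xi=\xi_0-\xi_1$.

Let $T$ be an isometry spanning $\Hom(u,u\ot u)$. We have an orthogonal decomposition
\begin{equation}\label{eqdec}
H\ot_BH=\C\xi_0\oplus\C\xi_1\oplus T(H).
\end{equation}
The maps $(\lambda\ot\id)T\lambda$ and $(\id\ot\rho)T\rho$ also belong to $\Hom(u,u\ot u)$, so each of them is $\pm T$. In other words, $T$ shifts the degrees by a constant. By \eqref{eqdec}, $N^2-1$ is obtained from $N$ by the corresponding permutations of the rows and of the columns.

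If $N$ were diagonal, its diagonal entries would be $\{0,3\}$ or $\{1,2\}$. Those of $N^2-1$ would be $\{-1,8\}$ or $\{0,3\}$ respectively, which is impossible. So, after replacing $(\lambda,\rho)$ by $(-\lambda,-\rho)$ if necessary, $N=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. Then $N^2-1=N$, and the position of the zero entry shows that the shift is trivial. Hence $T$ is a bimodule map.

\medskip

$(3)$ \emph{The constants.} Choose unit vectors $e_1\in H_{01}$, $e_2\in H_{11}$ and $e_3\in H_{10}$. After rescaling $\xi$, we have $\xi=e_{13}+c_2e_{22}+c_3e_{31}$. The operator $(\xi^*\ot\id)(\id\ot\xi)\in\End(u)$ is scalar, and its matrix is $\mathrm{diag}(c_3,|c_2|^2,\bar c_3)$. So $c_3=|c_2|^2$. The equality $\|\xi_0\|=\|\xi_1\|$ becomes $1=c_3+c_3^2$, whence $c_3=q$. Changing the phase of $e_2$, we may assume that $c_2=q^{1/2}$. Then $\xi$ is the vector \eqref{eqxi}.

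By \eqref{eqdec}, there are scalars $t_1,t_2,t_3$ of modulus one such that
$$Te_1=t_1e_{12},\qquad Te_2=t_2(q^{1/2}e_{31}-q\,e_{22}),\qquad Te_3=t_3e_{23}.$$
The intertwiners $(T^*\ot\id)(\id\ot\xi)$ and $(\id\ot T^*)(\xi\ot\id)$ are multiples of $T$. They send $e_2$ to
$$q\,\bar t_3e_{31}-q^{3/2}\bar t_2e_{22}\qquad\text{and}\qquad q\,\bar t_1e_{31}-q^{3/2}\bar t_2e_{22}$$
respectively. Both vectors must be proportional to $Te_2$, so $t_1=t_2=t_3$. After multiplication by a scalar, $T$ is the map of \eqref{eqRT}.

\medskip

$(4)$ \emph{The isomorphism.} We have shown that the projection $(1-g)/2$ and the unitary $u$ satisfy (R1), (R2) and (R3). By Lemma \ref{lemrel}, there is a morphism of Hopf $*$-algebras $\pi:\Pol(\G)\to\Pol(\K)$ which sends the representations $g$ and $u$ of $\G$ to those of $\K$. The rules \eqref{eqfusion} hold on both sides. By induction on $n$, the image of the representation $u_n$ of $\G$ is therefore equivalent to the representation $u_n$ of $\K$. So $\pi$ maps a basis of coefficients of irreducible representations onto such a basis, and it is bijective.
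\end{proof}

Combining this with Theorem \ref{thmfusion} and Proposition \ref{propanalytic}, we obtain the answer to the anti-deformation problem.

\begin{cor}
There is a coamenable compact matrix quantum group, with commutative fusion rules and with dual of polynomial growth, whose fusion rules are not those of any compact quantum group of Kac type.
\end{cor}

\begin{remark}
Step $(1)$ of the proof is enough for this corollary. It shows that the fusion rules force the quantum dimension $1+\sqrt5$, whereas all quantum dimensions are integers in the Kac case.
\end{remark}

\begin{thebibliography}{Wor87b}

\bibitem[And23]{and23} N. Andruskiewitsch. On infinite-dimensional Hopf algebras. arXiv:2308.13120, 2023.

\bibitem[Ban97]{ban97} T. Banica. Le groupe quantique compact libre $U(n)$. \emph{Comm. Math. Phys.}, 190:143--172, 1997.

\bibitem[Ban99a]{ban99a} T. Banica. Symmetries of a generic coaction. \emph{Math. Ann.}, 314:763--780, 1999.

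\bibitem[Ban99b]{ban99b} T. Banica. Fusion rules for representations of compact quantum groups. \emph{Exposition. Math.}, 17:313--337, 1999.

\bibitem[BG14]{bg14} K. A. Brown and P. Gilmartin. Hopf algebras under finiteness conditions. \emph{Palest. J. Math.}, 3:356--365, 2014.

\bibitem[Bic04]{bic04} J. Bichon. Free wreath product by the quantum permutation group. \emph{Algebr. Represent. Theory}, 7:343--362, 2004.

\bibitem[BJ97]{bj97} D. Bisch and V. Jones. Algebras associated to intermediate subfactors. \emph{Invent. Math.}, 128:89--157, 1997.

\bibitem[BV09]{bv09} T. Banica and R. Vergnioux. Growth estimates for discrete quantum groups. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 12:321--340, 2009.

\bibitem[DY15]{dy15} K. De Commer and M. Yamashita. Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces II. \emph{J. Reine Angew. Math.}, 708:143--171, 2015.

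\bibitem[FP16]{fp16} P. Fima and L. Pittau. The free wreath product of a compact quantum group by a quantum automorphism group. \emph{J. Funct. Anal.}, 271:1996--2043, 2016.

\bibitem[FT25]{ft25} P. Fima and A. Troupel. Generalized free wreath products and their operator algebras. arXiv:2504.00596, 2025.

\bibitem[Gro81]{gro81} M. Gromov. Groups of polynomial growth and expanding maps. \emph{Publ. Math. IH\'ES}, 53:53--73, 1981.

\bibitem[GZ17]{gz17} K. R. Goodearl and J. J. Zhang. Non-affine Hopf algebra domains of Gelfand--Kirillov dimension two. \emph{Glasg. Math. J.}, 59:563--593, 2017.

\bibitem[Hay99]{hay99} T. Hayashi. A canonical Tannaka duality for finite semisimple tensor categories. arXiv:math/9904073, 1999.

\bibitem[HS02]{hs02} J. H. Hong and W. Szyma\'nski. Quantum spheres and projective spaces as graph algebras. \emph{Comm. Math. Phys.}, 232:157--188, 2002.

\bibitem[IMP16]{imp16} M. Izumi, S. Morrison and D. Penneys. Quotients of $A_2*T_2$. \emph{Canad. J. Math.}, 68:999--1022, 2016.

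\bibitem[Jac50]{jac50} N. Jacobson. Some remarks on one-sided inverses. \emph{Proc. Amer. Math. Soc.}, 1:352--355, 1950.

\bibitem[Liu15]{liu15} Z. Liu. Composed inclusions of $A_3$ and $A_4$ subfactors. \emph{Adv. Math.}, 279:307--371, 2015.

\bibitem[LL95]{ll95} M. E. Lorenz and M. Lorenz. On crossed products of Hopf algebras. \emph{Proc. Amer. Math. Soc.}, 123:33--38, 1995.

\bibitem[LT16]{lt16} F. Lemeux and P. Tarrago. Free wreath product quantum groups: the monoidal category, approximation properties and free probability. \emph{J. Funct. Anal.}, 270:3828--3883, 2016.

\bibitem[NT13]{nt13} S. Neshveyev and L. Tuset. \emph{Compact quantum groups and their representation categories}. Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem[TW18]{tw18} P. Tarrago and J. Wahl. Free wreath product quantum groups and standard invariants of subfactors. \emph{Adv. Math.}, 331:1--57, 2018.

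\bibitem[Wor87a]{wor87a} S. L. Woronowicz. Twisted $SU(2)$ group. An example of a non-commutative differential calculus. \emph{Publ. Res. Inst. Math. Sci.}, 23:117--181, 1987.

\bibitem[Wor87b]{wor87b} S. L. Woronowicz. Compact matrix pseudogroups. \emph{Comm. Math. Phys.}, 111:613--665, 1987.

\bibitem[Wor98]{wor98} S. L. Woronowicz. Compact quantum groups. In \emph{Sym\'etries quantiques (Les Houches, 1995)}, pages 845--884. North-Holland, 1998.

\bibitem[Zhu13]{zhu13} G. Zhuang. Properties of pointed and connected Hopf algebras of finite Gelfand--Kirillov dimension. \emph{J. Lond. Math. Soc.}, 87:877--898, 2013.

\end{thebibliography}

\end{document}
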